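\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wB}{\widetilde{B}}
\newcommand{\wD}{\widetilde{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{A short classification of the degree two curves\\
of positive self-intersection in a symmetric square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, and a corrected statement, of S\'aez's classification of
the curves $\wB\subset C^{(2)}$ of degree two with $\wB^2>0$. Such a curve acts
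on $H^1(C)$ with eigenvalues $\zeta+\zeta^{-1}$, where $\zeta$ is a root of
unity, and positivity bounds the sum of their squares. This reduces the
classification to at most two linear equations. We recover all the known
families, add the missing ones, and find the moduli dimensions that were left
undetermined.
\end{abstract}

\noindent\textbf{Keywords}: Symmetric square, correspondence, dihedral cover.

\section{Introduction}

Let $C$ be a smooth connected curve of genus $g\geq2$. An irreducible curve
$\wB\subset C^{(2)}$ has \emph{degree two} if $\wB\cdot C_P=2$, where
$C_P=\{P+Q \mid Q\in C\}$. This paper gives a new proof of the classification,
due to S\'aez \cite[Theorem 1.3]{Sa}, of the pairs $(C,\wB)$ of degree two with
$\wB^2>0$. The problem comes from a question of Mendes Lopes, Pardini and Pirola
\cite[Question 8.6]{MPP} on curves of positive self-intersection and small
arithmetic genus in irregular surfaces.

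The classification is stated in terms of dihedral actions. A \emph{dihedral
triple} $(D,i,j)$ is a smooth curve $D$, \emph{possibly disconnected}, with two
involutions such that
\begin{itemize}
\item $G=\gen{i,j}$ is the dihedral group $D_n$ of order $2n$, $n\geq3$, and
every element of $G\setminus\{1\}$ has finitely many fixed points;
\item the curves $C=D/\gen{j}$ and $B=D/\gen{i}$ are connected.
\end{itemize}
The powers of $\sigma=ij$ are called rotations, and the other elements of $G$
reflections. The \emph{type} $(a,b,c,\delta,e)$ of the triple counts the branch
points of $D\to D/G$ according to their local monodromy:
\begin{center}
\begin{tabular}{ll}
$a$: conjugates of $j$, & $c$: rotations of order $n$,\\
$b$: the other reflections, & $\delta$: rotations of order $n/2$,\\
 & $e$: the other rotations.
\end{tabular}
\end{center}
For $n$ odd we have $b=\delta=0$. For $n$ even, $b$ counts the conjugates of
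$i$. The following dictionary is essentially \cite[Proposition 1.1 and
Theorem 1.2]{Sa}. We reprove it, using disconnected curves to treat those two
statements at once.

\begin{proposition}\label{dictionary}
Up to isomorphism, the pairs $(C,\wB)$, with $\wB$ of degree two and different
from the diagonal, correspond bijectively to the dihedral triples with
$g(C)\geq2$. The curves $B$ and $D$ are the normalizations of $\wB$ and of its
preimage in $C\times C$. The singularities of $\wB$ are exactly $\delta$ nodes.
If $D$ is disconnected, then $\wB=\{P+\alpha(P)\mid P\in C\}$ for an
automorphism $\alpha$ of $C$ of order $n$.
\end{proposition}

The diagonal has self-intersection $4-4g<0$, so it plays no role below. We keep
the labels of \cite{Sa}. The \emph{moduli dimension} of $D$, or of $C$, is the
dimension of the locus that these curves fill in their moduli space.

\begin{theorem}[Classification]\label{main}
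A curve $\wB\subset C^{(2)}$ of degree two has $\wB^2>0$ if and only if
$D/G\cong\PP^1$ and its triple is in the following list. Every case in the list
occurs.

\medskip\noindent
\textbf{0.} $D$ is disconnected, $n\in\{10,6,4\}$, and the local monodromies of
$C\to C/\gen{\alpha}$ are as follows, up to order and automorphisms of
$\gen{\alpha}\cong\ZZ/n$.
\[
\begin{array}{|c|c|c|c|c|}\hline
n&\text{monodromies}&g&\wB^2&\delta\\ \hline
10&(1,5,4)&2&1&1\\
6&(3,3,2,4)&2&2&2\\
6&(1,3,4,4)&3&1&2\\
6&(1,1,4)&2&2&1\\
4&(1,2g-1,2,\dots,2),\ g\text{ twos}&\text{any}&4&g\\ \hline
\end{array}
\]
For $n=10$ the automorphisms $\alpha,\alpha^2,\alpha^5$ have $1,3,6$ fixed
points, and there are finitely many curves $C$ up to isomorphism.

\medskip\noindent
\textbf{1.} $D$ is connected and $n=10$. There are three topological types of
action, each forming an irreducible family. The last two columns give the moduli
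dimensions.
\[
\begin{array}{|l|c|c|c|c|c|c|c|}\hline
&(a,b,c,\delta,e)&g(D)&g&g(B)&\wB^2&\text{mod.\ }D&\text{mod.\ }C\\ \hline
\mathrm{(D10.1)}&(2,0,1,0,1)&5&2&3&1&1&1\\
\mathrm{(D10.2)}&(1,1,0,1,1)&4&2&2&1&1&1\\
\mathrm{(D10.3)}&(3,1,0,0,1)&6&2&3&1&2&2\\ \hline
\end{array}
\]
Here $B$ is hyperelliptic and $p_a(\wB)=2g-1$. The curve $D$ is hyperelliptic in
the first two families and bielliptic in the third.

\medskip\noindent
\textbf{2.} $D$ is connected and $n=6$. There are twelve topological types of
action, each forming an irreducible family.
\[
\begin{array}{|l|c|c|c|c|c|c|c|}\hline
&(a,b,c,\delta,e)&g(D)&g&g(B)&\wB^2&\text{mod.\ }D&\text{mod.\ }C\\ \hline
\mathrm{(D6.1)} &(2,0,0,1,2)&5&2&3&2&2&2\\
\mathrm{(D6.11)}&(4,0,0,0,2)&7&2&4&2&3&3\\ \hline
\mathrm{(D6.2)} &(2,0,1,1,1)&7&3&4&1&2&2\\
\mathrm{(D6.3)} &(4,0,1,0,1)&9&3&5&1&3&3\\
\mathrm{(D6.5)} &(1,1,0,2,1)&6&3&3&1&2&2\\
\mathrm{(D6.6)} &(3,1,0,1,1)&8&3&4&1&3&3\\
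\mathrm{(D6.12)}&(5,1,0,0,1)&10&3&5&1&4&4\\ \hline
\mathrm{(D6.4)} &(2,0,2,0,0)&5&2&3&2&1&1\\
\mathrm{(D6.7)} &(1,1,1,1,0)&4&2&2&2&1&1\\
\mathrm{(D6.8)} &(3,1,1,0,0)&6&2&3&2&2&2\\
\mathrm{(D6.9)} &(2,2,0,1,0)&5&2&2&2&2&2\\
\mathrm{(D6.10)}&(4,2,0,0,0)&7&2&3&2&3&2\\ \hline
\end{array}
\]
In the first two rows $B$ is hyperelliptic and $p_a(\wB)=2g$, and in
\textup{(D6.1)} the curve $D$ is hyperelliptic too. In the other ten rows $B$
and $C$ are bielliptic and $p_a(\wB)=2g-1$.

\medskip\noindent
\textbf{3.} $D$ is connected, $n=4$, and the type is $(a,b,2-b,\delta,0)$ with
$a>0$ and $a+2\delta=2g+b$. Each type is one topological type of action and
forms an irreducible family. The values $b=0,1,2$ give the three series
\textup{(D4.1), (D4.2), (D4.3)}, and every $g\geq2$ occurs in each. With $s=2a$
and $k=4\delta$ we have $s+k\geq8+2b$ and
\[
g(D)=s+\frac k2-1-b,\qquad g=\frac{s+k-2b}{4},\qquad g(B)=\frac{2s+k-4b}{4}.
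\]
The moduli dimension of $D$ is $(2s+k-4)/4$. The curve $C$ is hyperelliptic,
$\wB^2=4$ and $p_a(\wB)=2g$. Moreover $\wB\sim C_P+C_Q$ for some $P,Q\in C$, and
$h^0(\mathcal O_{C^{(2)}}(\wB))\geq3$.

\medskip\noindent
\textbf{4.} $n$ is odd and the type is $(a,0,c,0,0)$. Either $n=3$,
$g\in\{2,3\}$, $a+2c=2g+4$ and $\wB^2=4-g$, or $n=5$, $g=2$, $a+2c=6$ and
$\wB^2=1$. In both cases $\wB$ is smooth and isomorphic to $C$.
\end{theorem}

This is not literally the statement of \cite{Sa}, which we quote from the arXiv
version and which needs correction. It omits part 4, the rows $n=6,4$ of part 0,
and the families (D6.11) and (D6.12). Its formulas for $g$ in part 3 have
denominator $2$ in place of $4$. All its other assertions are contained in
Theorem \ref{main}. In addition, the moduli dimension of $C$ in (D10.3) is given
there as $1$ or $2$, and conjectured to be $2$. This value is also the one
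suggested by Mestre's two-dimensional family of genus two curves with real
multiplication \cite{Me}.

The proof in \cite{Sa} bounds numbers of fixed points by the Riemann--Hurwitz
formula. For $n\geq8$ this leaves $28$ candidates, and the details of their
elimination are referred to a thesis. The moduli dimensions are then found
family by family, by studying maps of degree three and five to $\PP^1$. We use
instead the endomorphism $T$ of the Jacobian defined by $\wB$. The inequality
$\wB^2>0$ says that $\tr T^2<8$ on $H^1(C)$, which determines the possible $n$
at once. The types are the solutions of one or two linear equations. The moduli
dimensions follow because $T$ and one fibre of the correspondence determine
$\wB$.

The operator $\sigma+\sigma^{-1}$ on a quotient of a dihedral cover is well
known from the work of Ries \cite{Ri}, Mestre \cite{Me} and Ellenberg \cite{El}.
Albano and Pirola \cite[Section 2]{AP} compute the self-intersection of the
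correspondence when $n$ is an odd prime and $\sigma$ acts freely. They note that
\cite[Proposition 4.1]{El} expresses a similar self-intersection through
characters. The curves of part 4 with $c=0$ appear in their paper. Apart from
classical facts, our only external input is the irreducibility theorem of
\cite{CLP}, which is used in \cite{Sa} too and plays no part in finding the
list.

The paper is organized as follows. Section \ref{sec:self} expresses $\wB^2$ and
$p_a(\wB)$ as traces, and Section \ref{sec:groups} collects facts on group
actions. In Section \ref{sec:two} we prove Proposition \ref{dictionary} and
compute the spectrum of $T$. Section \ref{sec:proof} contains the proof of
Theorem \ref{main}, and Section \ref{sec:comments} some complements.

\medskip\noindent
\textbf{Notation:} Curves are complex and projective, and cohomology has
coefficients in $\CC$. We write $\pi\colon C\times C\to C^{(2)}$ for the
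quotient map, $\Delta\subset C\times C$ for the diagonal, $J_C$ for the Jacobian
and $\sim$ for linear equivalence.

\section{Self-intersection and genus as traces}\label{sec:self}

Let $\wB\neq\pi(\Delta)$ be of degree two. The divisor $\wD=\pi^*\wB$ is reduced
and symmetric. It contains no fibre of either projection, because $C_P$ has
degree one. Hence it cuts on $\{P\}\times C$ a divisor $\wD(P)$ of degree two.
Let $T$ be the endomorphism of $J_C$ given by
\begin{equation}\label{defT}
T[P-Q]=[\wD(P)-\wD(Q)].
\end{equation}
We use the same letter for its action on $H^1(C)$, where all traces are taken.

\begin{lemma}\label{traces}
We have $\wB^2=4-\frac12\tr T^2$ and $p_a(\wB)=2g-\frac14\tr(T^2-T)$.
\end{lemma}

\begin{proof}
We use the Lefschetz formula (see \cite[Section 11.5]{BL}): two symmetric
correspondences of bidegrees $(d,d)$ and $(d',d')$, acting on $H^1(C)$ by $T$
and $T'$, have intersection number $2dd'-\tr(TT')$. Thus
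\[
2\wB^2=\wD^2=8-\tr T^2,\qquad \wD\cdot\Delta=4-\tr T.
\]
Since $\pi^*K_{C^{(2)}}=K_{C\times C}-\Delta$, we get
$2K_{C^{(2)}}\cdot\wB=8g-12+\tr T$. Now apply adjunction.
\end{proof}

\section{Preliminaries on group actions}\label{sec:groups}

Let a finite group $G$ act on a smooth curve $D$, freely outside a finite set,
with connected quotient of genus $\gamma$. The stabilizer of a point acts
faithfully on the tangent line, so it is cyclic. For a branch point $y\in D/G$,
let $G_y$ be the stabilizer of a point above $y$. The next formula is classical
(see \cite{Br}).

\begin{lemma}\label{mult}
If an irreducible representation $V$ of $G$ does not occur in $H^0(D)$, its
multiplicity in $H^1(D)$ is
\[
(2\gamma-2)\dim V+\sum_y\bigl(\dim V-\dim V^{G_y}\bigr).
\]
\end{lemma}

\begin{proof}
Triangulate $D/G$ with the branch points among the vertices, and lift the
triangulation to $D$. As virtual representations,
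\[
H^0(D)-H^1(D)+H^2(D)=(2-2\gamma)\,\CC[G]-\sum_y\bigl(\CC[G]-\CC[G/G_y]\bigr).
\]
Conclude by $H^2(D)\cong H^0(D)$ and Frobenius reciprocity.
\end{proof}

By Riemann's existence theorem, the $G$-covers of $\PP^1$ with $N$ given branch
points are described by their vectors of local monodromies. These are the
$N$-tuples of non-trivial elements of $G$ with product one. The components of
the cover correspond to the cosets of the subgroup generated by the entries.

\begin{theorem}[{\cite[Theorems 1 and 2]{CLP}}]\label{irred}
Prescribe, up to automorphisms of $D_n$, the number of local monodromies in each
conjugacy class, and let $N$ be their total. Suppose that there are connected
$D_n$-covers $D\to\PP^1$ with these data, and that $g(D)\geq2$. Then they have a
single topological type and form an irreducible family of dimension $N-3$, whose
image in $\mathcal M_{g(D)}$ also has dimension $N-3$.
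\end{theorem}

\section{Degree two curves and their spectrum}\label{sec:two}

\begin{proof}[Proof of Proposition \ref{dictionary}]
Given $\wB$, let $D$ be the normalization of $\wD$. Let $j$ be the involution of
the first projection $p\colon D\to C$, which has degree two, and let $i$ be
induced by the exchange of factors. Then $D/\gen{j}=C$, the curve $D/\gen{i}$ is
the normalization of $\wB$, and the normalization map of $\wD$ is
\[
f\colon D\to C\times C,\qquad f(x)=(p(x),p(ix)).
\]
The components of $D$ have genus at least two, so $\sigma=ij$ has finite order
$n$. If $i$ and $j$ commuted we would have $f\circ j=f$; hence $n\geq3$.

If $D$ is disconnected, it has two components, and both $i$ and $j$ exchange
them. Then reflections have no fixed points. A rotation that is trivial on one
component is trivial on the other, since $j\sigma j=\sigma^{-1}$. So $(D,i,j)$
is a dihedral triple in this case too. Moreover $p\circ i=p\circ\sigma^{-1}$, so
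$f$ maps a component onto the graph of an automorphism of order $n$.

Conversely, take a dihedral triple, define $f$ by the same formula, and put
$\wD=f(D)$. A zero of $df$ would be fixed by the distinct involutions $j$ and
$iji$. Stabilizers are cyclic, so $f$ is an immersion. If $f(x)=f(x')$ with
$x\neq x'$, then $x'=jx$ and $ix'=jix$, whence $\sigma^2x=x$.

Suppose that $\sigma^2x=x$. Then no reflection fixes $x$, so $jx\neq x$, and $p$
and $p\circ i$ are local isomorphisms at $x$. The curve $\wD$ has two branches
at $f(x)$, given for $z$ near $x$ by
\[
f(z)=(p(z),p(iz))\qquad\text{and}\qquad f(jz)=(p(z),p(i\sigma^2z)).
\]
They are transverse because $\sigma^2$ acts non-trivially on the tangent line at
$x$. Thus $\wD$ is a symmetric nodal curve of bidegree $(2,2)$ with
normalization $D$.

A point $f(x)$ lies on $\Delta$ exactly when $i$ or $\sigma$ fixes $x$. In
particular $\Delta\not\subset\wD$. So $\wB=\pi(\wD)$ has degree two and
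$\pi^*\wB=\wD$, and $\wB$ is irreducible because $B$ is connected. The two
constructions are inverse to each other.

Near a point of $\Delta$ the map $\pi$ is $(z_1,z_2)\mapsto(z_1+z_2,z_1z_2)$. If
$\wB$ were singular at its image, the equation of $\wD$ would have no linear
part and its quadratic part would be a multiple of $(z_1+z_2)^2$. This is
impossible for a nodal curve. Away from $\Delta$ the map $\pi$ is \'etale of
degree two. Hence the singularities of $\wB$ are nodes, one for every four
points of $D$ fixed by $\sigma^2$ and not by $\sigma$. These points form
$\delta$ orbits of four points each.
\end{proof}

For any dihedral triple, the correspondence $\wD$ is given by
\begin{equation}\label{fibre}
\wD(p(x))=p(ix)+p(ijx)=p(\sigma^{-1}x)+p(\sigma x),
\end{equation}
and it acts on $H^1(C)$ by $T=p_*i^*p^*$. For a divisor $d$ of $n$, let $r_d$ be
the number of branch points of $D\to D/G$ whose monodromy is a rotation not in
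$\gen{\sigma^d}$.

\begin{proposition}\label{spectrum}
The space $H^1(C)$ is the sum of the eigenspaces of $T$ for the numbers
$\zeta+\zeta^{-1}$ with $\zeta^n=1$. If $\zeta$ has order $d$, the eigenspace
has dimension $2m_d$, for an integer $m_d\geq0$ depending only on $d$. We have
$m_1=g(D/G)$, and if $m_1=0$ then
\begin{align}
2m_2&=b+r_2-2 &&(n\text{ even}),\label{m2}\\
2m_d&=a+b+2r_d-4 &&(d\geq3).\label{md}
\end{align}
\end{proposition}

\begin{proof}
Identify $H^1(C)$ with the $j$-invariant part of $H^1(D)$. On this subspace
$T=(1+j)i=ij+ji=\sigma+\sigma^{-1}$. The irreducible representations of $G$ with
a non-zero $j$-invariant vector are the following.
\begin{itemize}
\item For $\zeta=\pm1$ with $\zeta^n=1$, the character $V_\zeta$ given by
$j\mapsto1$, $i\mapsto\zeta$.
\item For the other $n$-th roots of unity, the plane $V_\zeta=V_{\zeta^{-1}}$ on
which $\sigma$ has eigenvalues $\zeta^{\pm1}$.
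\end{itemize}
In each of them the $j$-invariants form a line and $\sigma+\sigma^{-1}$ is the
scalar $\zeta+\zeta^{-1}$. So the dimension of the eigenspace is the
multiplicity of $V_\zeta$ in $H^1(D)$. It is even, because the eigenspace is
stable under complex conjugation and under the Hodge decomposition.

For $\zeta=1$ the multiplicity is $2g(D/G)$. For $\zeta\neq1$ we can apply
Lemma \ref{mult}, since $\sigma$ acts trivially on $H^0(D)$. A rotation acts
trivially on $V_\zeta$ if it lies in $\gen{\sigma^d}$, and has no invariants
otherwise. For $d\geq3$ the invariants of each reflection have codimension one.
For $d=2$ this holds for the conjugates of $i$, while those of $j$ act
trivially. So the multiplicity depends only on $d$, and the formulas follow.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The group}

Assume that $\wB^2>0$. Let $w_d$ be the sum of the squares of the distinct
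numbers $\zeta+\zeta^{-1}$ with $\zeta$ of order $d$. By Lemma \ref{traces} and
Proposition \ref{spectrum},
\begin{equation}\label{key}
\wB^2=4-\sum_{d\mid n}m_dw_d .
\end{equation}
The values for $\varphi(d)\leq4$ are
\[
\begin{array}{c|ccccccccc}
d&1&2&3&4&5&6&8&10&12\\ \hline
w_d&4&4&1&0&3&1&4&3&6
\end{array}
\]
For any other $d$, the numbers $\zeta+\zeta^{-1}$ are a full set of at least
three conjugate real algebraic integers. Their squares have product at least $1$
and are not all equal to $1$. By the inequality of arithmetic and geometric
means, the integer $w_d$ is greater than $3$.

Therefore $m_d=0$ unless $d\in\{3,4,5,6,10\}$. In particular $m_1=0$, that is,
$D/G\cong\PP^1$. Since $g>0$, some $m_d$ with $d\geq3$ is positive. As
$r_n\geq r_d$, formula \eqref{md} gives $m_n\geq m_d>0$. Hence
\[
n\in\{3,4,5,6,10\}.
\]

\subsection{The types}

For $n=3$ we have $g=m_3$ and $\wB^2=4-m_3$. For $n=5$ we have $g=2m_5$ and
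$\wB^2=4-3m_5$. So \eqref{md} becomes
\begin{equation}\label{odd}
a+2c=2m_n+4,\qquad\text{with } m_3\in\{2,3\}\text{ or } m_5=1 .
\end{equation}

Now let $n=2l$ with $l\in\{2,3,5\}$. Then $r_2=c+e$ and $r_n=c+\delta+e$. Since
$m_2=0$, formulas \eqref{m2} and \eqref{md} give
\begin{equation}\label{even}
b+c+e=2,\qquad a+2\delta=2m_n+b .
\end{equation}
For $n=4$ we have $e=0$ and $g=m_4$. For $l$ odd we have $r_l=c+\delta$, so
$m_n-m_l=e\in\{0,1,2\}$. If $n=6$, then $g=m_6+m_3$ and $\wB^2=4-g$. If $n=10$,
then \eqref{key} forces $m_{10}+m_5=1$. This leaves the following possibilities.
\begin{equation}\label{table}
\begin{array}{|c|c|c|c|c|c|}\hline
n&(m_n,m_l)&e&g&\wB^2&p_a(\wB)\\ \hline
10&(1,0)&1&2&1&2g-1\\
6&(2,0)&2&2&2&2g\\
6&(2,1)&1&3&1&2g-1\\
6&(1,1)&0&2&2&2g-1\\
4&(g,0)&0&\geq2&4&2g\\ \hline
\end{array}
\end{equation}
The last column comes from Lemma \ref{traces}: for $\lambda=\zeta+\zeta^{-1}$
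and $d=3,4,6,10$ we have $\lambda^2-\lambda=2,0,0,1$ respectively.

Conversely, take a triple over $\PP^1$ whose type solves \eqref{odd}, or solves
\eqref{even} for a row of \eqref{table}. Proposition \ref{spectrum} returns the
prescribed numbers $m_d$, so $g\geq2$ and $\wB^2>0$. It remains to see which
solutions come from triples.

\begin{lemma}\label{exist}
Such a solution in non-negative integers is the type of a dihedral triple over
$\PP^1$ if and only if $a>0$ or $a=b=0$. In the first case $D$ is connected, and
in the second it is not.
\end{lemma}

\begin{proof}
If a reflection has a fixed point, then $D$ is connected. If none has, the
monodromies lie in $\gen{\sigma}$ and $D$ is disconnected.

Let $a=0<b$. Then \eqref{even} gives $b=2$ and $c=e=0$. So the monodromies lie
in the proper subgroup $\gen{i,\sigma^2}$, which contradicts connectedness.

Let $a=b=0$. We need a vector with sum zero that generates
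$\gen{\sigma}\cong\ZZ/n$. For $n=3,5$ it consists of $c\geq3$ non-zero elements,
and such vectors exist. For $n$ even we have $c=2-e$ and $\delta=m_n$. When
$c>0$, normalize an entry of order $n$ to be $1$. In each row of \eqref{table}
the condition on the sum then leaves exactly the vector displayed in part 0.

Let $a>0$. The commutator subgroup $G'=\gen{\sigma^2}$ has prime order, and the
conjugates of $j$ form the coset $jG'$. By our equations $a+b$ is even, and
$b+c+e=2$ if $n$ is even. So the entries of any vector of the given type have
product in $G'$, and their images generate $G/G'$. We may therefore choose all
entries freely, except for a last one in $jG'$, which is fixed by requiring
product one.

This vector generates $G$ as soon as two entries do not commute, because their
commutator generates $G'$. That is automatic if some entry has order at least
three. Suppose that none has. If $n=4$, then $b=2$, and no conjugate of $i$
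commutes with a conjugate of $j$. If $n\neq4$, then \eqref{md} with $d=3$ or $5$
gives $a+b\geq4$, and we choose two of the free reflections so that they do not
commute.
\end{proof}

So the types with $n$ even and $D$ connected are obtained by taking a row of
\eqref{table}, any $b\leq2-e$, and any $\delta$ with $a=2m_n+b-2\delta>0$. The
first four rows give $3$, $2$, $5$ and $5$ types, which are the four blocks of
the tables in parts 1 and 2. The last row gives the types of part 3.

Parts 0 and 4 now follow. For the vector $(1,5,4)$, the fibres of $C\to\PP^1$
over the branch points have $1$, $5$ and $2$ points. So $\alpha$, $\alpha^2$,
$\alpha^5$ fix $1$, $1+2$, $1+5$ points. Three points of $\PP^1$ have no moduli,
so there are finitely many such $C$. For $n$ odd, $\delta=0$ and $i$ is
conjugate to $j$, so $\wB\cong B\cong C$.

\subsection{The families}\label{families}

From now on $n=2l$ and $a>0$. The type determines the data of
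Theorem \ref{irred}. Indeed, for $n=4,6$ rotations of the same order are
conjugate. For $n=10$ we have $c+\delta\leq1$, and the automorphism
$\sigma\mapsto\sigma^3$, $j\mapsto j$ exchanges the two classes of order $10$
and the two of order $5$. Different types give different data: an automorphism
of $G$ can at most exchange $a$ and $b$, and $a\geq b$ because $a>0$, $b\leq2$
and $a\equiv b\pmod 2$.

Hence each type is one topological type and one irreducible family. There are
$a+\delta+2$ branch points, so the moduli dimension of $D$ is $a+\delta-1$. The
centralizer of $j$ has order four, so $j$ has $2a$ fixed points, and
\[
g(D)=2g-1+a,\qquad g(B)=p_a(\wB)-\delta .
\]
With \eqref{even} and \eqref{table}, this gives all the genera in parts 1, 2
and 3. The inequality $s+k\geq8+2b$ is just $g\geq2$.

The central involution $\sigma^l$ induces an involution $\beta$ of $C$, which
acts as $\zeta^l$ on the eigenspace of $\zeta+\zeta^{-1}$. So
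$C/\gen{\beta}=D/\gen{j,\sigma^l}$ has genus $m_3$ if $n=6$, and genus $0$ if
$n=4,10$. For $l$ odd, the Sylow $2$-subgroups $\gen{i,\sigma^l}$ and
$\gen{j,\sigma^l}$ are conjugate, so $B$ is a double cover of the same curve.
Also for $l$ odd, $\sigma^l$ has $2c+ne$ fixed points on $D$. This number is
$2g(D)+2$ in (D10.1), (D10.2) and (D6.1), and $2g(D)-2$ in (D10.3). All the
assertions on hyperelliptic and bielliptic curves follow.

Let $n=4$, and let $u\colon C\to D/\gen{j,\sigma^2}=\PP^1$ be the quotient by
$\beta$. The fibres of the double cover $D/\gen{j,\sigma^2}\to D/G$ form a line
$\ell$ in $(\PP^1)^{(2)}=\PP^2$. The involution of this cover is induced by $i$,
so the finite map $u^{(2)}\colon C^{(2)}\to\PP^2$ sends $\wB$ into $\ell$. The
pull-back of $\ell$ is linearly equivalent to $C_P+C_{\beta P}$, the pull-back
of the line of divisors containing $u(P)$. Thus it has degree two and contains
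$\wB$, so it equals $\wB$ because $C_P$ is ample. Hence
$\wB\sim C_P+C_{\beta P}$ and $h^0(\mathcal O(\wB))\geq3$. This completes
part 3.

\subsection{The moduli dimension of $C$}

Let $n\in\{6,10\}$, so that $T\neq0$. An action of $G$ gives finitely many
triples. By Proposition \ref{dictionary}, the pairs $(C,\wB)$ of a given type
therefore depend on $a+\delta-1$ parameters. We have to find how many of these
remain when $C$ is fixed. Since $\mathrm{Aut}(C)$ is finite and
$\mathrm{End}(J_C)$ is countable, we may fix $\beta$ and $T$ as well.

\begin{lemma}\label{rigid}
If $T\neq0$, the curve $\wB$ is determined by $T$, a point $Q\in C$ and the
divisor $\wD(Q)$.
\end{lemma}

\begin{proof}
By \eqref{defT} these data determine the class of $\wD(P)$ for every $P$, and
this class is not constant. As $C$ has at most one $g^1_2$, for general $P$ the
class contains only one effective divisor.
\end{proof}

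Suppose that $b<2$, that is, $c+e>0$. Then $\sigma^l$ fixes a point $x$ and,
being central, its whole orbit. By \eqref{fibre}, the point $Q=p(x)$ and both
points of $\wD(Q)$ lie in the finite set of fixed points of $\beta$. So
Lemma \ref{rigid} leaves finitely many $\wB$, and the moduli dimension of $C$ is
$a+\delta-1$.

The types with $b=2$ are (D6.9) and (D6.10). For them $T=-\beta$ on $J_C$,
because $\zeta+\zeta^{-1}=-\zeta^3$ when $\zeta$ has order $3$ or $6$.

In (D6.9), take $x$ fixed by $\sigma^2$ and put $Q=p(x)$. By \eqref{fibre} we
have $\wD(Q)=2\beta Q$ and $\wD(\beta Q)=2Q$. So $v=[Q-\beta Q]$ satisfies
$-2v=Tv=-\beta v=v$, that is, $3v=0$. The map $P\mapsto[P-\beta P]$ is not
constant, so there are finitely many possible $Q$. Again there are finitely many
$\wB$, and the moduli dimension of $C$ is $a+\delta-1=2$.

In (D6.10), take $x$ fixed by $j\sigma^3$, which is a conjugate of $i$. Then
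$Q=p(x)$ is a fixed point of $\beta$, and $\wD(Q)$ is $\beta$-invariant by
\eqref{fibre}. The $\beta$-invariant effective divisors of degree two form a set
of dimension one. By Lemma \ref{rigid}, the moduli dimension of $C$ is at least
$3-1=2$. It is at most $2$ because $C$ is a double cover of an elliptic curve
with two branch points. This completes the proof of Theorem \ref{main}. \qed

\section{Further remarks}\label{sec:comments}

\begin{remark}
The need for corrections can be checked without our proof. Let $C$ be a smooth
plane quartic with no non-trivial automorphism. The image of $C_P$ under the
involution $E\mapsto K_C-E$ of $C^{(2)}$ has degree two and self-intersection
one (see \cite[Section 5]{AP}). Yet every curve $C$ listed in \cite{Sa} has an
involution.

The proof in \cite{Sa} uses the inequality $p_a(\wB)>g$, which excludes exactly
part 4. The other additions are needed even under that hypothesis. For example,
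(D6.11) and (D6.12) are given by the vectors
\[
(\sigma^3,\sigma^3,j,j,\sigma^2j,\sigma^2j)\qquad\text{and}\qquad
(\sigma^3,\sigma^3j,j,j,j,\sigma^2j,\sigma^2j).
\]
In the notation of \cite[Section 5.2]{Sa} they have $(t,r,p,s,k)=(0,0,12,8,0)$
and $(2,0,6,10,0)$. Both satisfy the positivity criterion $s+4r+k+3t+p\leq22$
obtained there.
\end{remark}

\begin{remark}
In part 3 the moduli dimension of $C$, which is not computed in \cite{Sa}, is
$\min(a+\delta-1,\,2g-1)$. Indeed, the pairs depend on
$a+\delta-1=2g+1-c-\delta$ parameters, and for fixed $C$ the curve $\wB$ is
determined by the line $\ell$ of Section \ref{families}. Each of the $c+\delta$
branch points whose monodromy is a rotation gives a point of $\ell$ supported on
the branch locus of $u$. If $c+\delta\geq2$, this leaves finitely many lines.
Otherwise $\ell$ depends on at most $2-c-\delta$ parameters, so the curves $C$
depend on at least $2g-1$, which is the dimension of the hyperelliptic locus.
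\end{remark}

In every case of Theorem \ref{main} we have $p_a(\wB)\in\{g,2g-1,2g\}$. So the
corrections do not affect the application to \cite[Question 8.6]{MPP} given in
\cite{Sa}.

\begin{corollary}
A curve $\wB\subset C^{(2)}$ of degree two with $g<p_a(\wB)<2g-1$ has
$\wB^2\leq0$.
\end{corollary}

\end{document}
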